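\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kav}{\langle K\rangle}
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Emergent Criticality in Boolean Networks Selected to Compute:
A Proof and Exact Scaling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations suggest that Boolean networks selected to solve a task evolve toward the critical connectivity $K_c$. We prove this for the stationary state of an evolutionary process with rare, unbiased mutations, in which an answer counts only if it is independent of the initial state and of signal delays. For every task other than copying or negating one input, the connectivity of a network of $N$ automata lies at a distance of order $N^{-1/3}$ from $K_c$. The rescaled distance has a power-law distribution with exponent $3g+2m-r$, where $m$ is the number of outputs, $r$ the number of inputs that the task requires, and $g$ the least number of two-input gates that solve it from $r$ inputs. For the excluded task the mean distance is of order $1/\ln N$. These results follow from a formula, exact up to constant factors, for the probability that a random network solves a given task in the ordered, critical, and chaotic regimes. We also obtain the probability of perfect generalization and show that the evolved networks are critical with respect to damage spreading.
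\end{abstract}

\maketitle

In 1969, Kauffman proposed random Boolean networks (RBNs) as models of the genome \cite{Kauffman}. Derrida and Pomeau later located their transition from order to chaos, which for unbiased rules occurs at $K_c=2$ links per automaton \cite{DP}. The idea that computation favors such a transition was put forward for cellular automata \cite{Langton} and soon contested \cite{Mitchell}. Local rewiring rules can bring a network to criticality \cite{BR}, but they do not involve a task. Goudarzi, Teuscher, Gulbahce, and Rohlf \cite{GTGR} evolved RBNs with a genetic algorithm and selected only for correct answers. In simulations with up to $500$ automata, the connectivity approached $2$ for the even-odd (EO) and full-adder (FA) tasks, with fitted power laws in the system size. It did not do so for rule 85 (R85), which negates one input.

Later support for this effect has also been numerical \cite{Torres,Villegas}, and a recent study of Boolean reservoirs finds that the best connectivity depends on how the input is wired \cite{Vibe}. Analytical arguments for criticality exist for parametric models of a fluctuating environment \cite{Hidalgo} and for statistical inference \cite{MM}. In both, as here, a large susceptibility singles out the critical point. Gibbs ensembles have been used to study Boolean networks selected for robustness to noise \cite{Peixoto}. The frozen core of networks without a task is well understood \cite{Flyvbjerg,SK,KMD,SS}, and for random tree-shaped formulas the probability of a function is known to be tied to its complexity \cite{LS,GGKM}. We know of no proof that selection for a task makes Boolean networks critical, nor of a derivation of the rate or of the class of tasks concerned. This Letter supplies all three for a model that differs from that of \cite{GTGR} mainly in having rare mutations and a stricter readout.

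We begin with the dynamics. A network has $N$ automata and $I$ inputs, together called nodes. Each of its $L$ links runs from a node, the \emph{source}, to an automaton, the \emph{head}. Loops and parallel links are allowed, and the connectivity is $\Kav=L/N$. An automaton $v$ with incoming links from $w_1,\dots,w_d$ has a look-up table $f_v:\{0,1\}^d\to\{0,1\}$. With the inputs held at a pattern $a\in\{0,1\}^I$, it is updated by
\begin{equation}
\sigma_v^{t+1}=f_v\big(\sigma_{w_1}^{t-\tau_1},\dots,\sigma_{w_d}^{t-\tau_d}\big),
\end{equation}
where each delay $\tau_j\in\{0,1\}$ may vary from link to link and from step to step. Zero delays give the usual synchronous update. The first $m$ automata are the outputs.

A \emph{task} is a map $F:S\to\{0,1\}^m$ on a training set $S\subseteq\{0,1\}^I$ of size $T$. We assume that no output bit is constant on $S$. A network \emph{answers} $a\in S$ if its outputs are eventually equal to $F(a)$ for all initial states (at $t=-1,0$) and all delays. It \emph{solves} the task if it answers every $a\in S$. Insensitivity to timing is a standard requirement for regulatory networks \cite{KB} and for circuits with feedback \cite{Malik,MSB}.

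\medskip
{\em Methodology.}--- Table entries are drawn independently and equal $1$ with probability $p\in[1/4,3/4]$. The critical connectivity is then $K_c=1/[2p(1-p)]$, and \cite{GTGR} has $p=1/2$. We fix any range $0<K_-<K_c<K_+$. The links are kept in a list, which also orders the arguments of each table. A mutation is one of three equally likely moves:
\begin{enumerate}
\item A uniformly chosen entry of a uniformly chosen table is redrawn.
\item A link with uniform source and head is inserted at a uniform position in the list. The head keeps its old table for the value $0$ of the new argument, and the other half is drawn afresh (cf.\ \cite{Villegas}).
\item A uniformly chosen link is deleted. Its head keeps the half of the table in which that argument is $0$.
\end{enumerate}
Moves that take $\Kav$ out of $[K_-,K_+]$ are rejected.

Let $\pi_0$ be the distribution in which $L$ is uniform on its range, the links are independent and uniform, and the tables are random. A specified insertion has probability $[3(L+1)N(N+I)]^{-1}$ times the probability of the new entries, and its reversal has probability $[3(L+1)]^{-1}$. The ratio of the two is the ratio of the $\pi_0$-weights, so mutation is in detailed balance with $\pi_0$. In particular, mutation favors no value of $\Kav$.

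The fitness $f$ is the fraction of $S$ that a network answers. When mutations are rare, a population of size $n$ is described by one resident network. A mutant with advantage $\Delta$ replaces it with the Moran probability $(1-e^{-\alpha\Delta})/(1-e^{-n\alpha\Delta})$, where $\alpha>0$ is the selection strength. The ratio of these probabilities for $\Delta$ and $-\Delta$ is $e^{\beta\Delta}$, with $\beta=(n-1)\alpha$. The process is irreducible and aperiodic, so from any initial network it converges to \cite{SH}
\begin{equation}
\pi\propto\pi_0\,e^{\beta f}. \label{eq:pi}
\end{equation}
We keep the task fixed and let $N\to\infty$ with $\beta/\ln N\to\infty$. A population slightly larger than logarithmic in $N$ is thus enough. Positive constants $c,C$ depend only on the task, $p$, and $K_\pm$, and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$, and $N$ is always taken large.

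We measure task complexity by circuits. A \emph{circuit} $\Gamma$ is a finite network, possibly with cycles, that solves the task and has the following form. Each automaton, called a gate, has at least two incoming links and a nonconstant table. Each output is a separate terminal that reads one gate or input through one link, possibly with negation. Every gate has a directed path to an output. Suppose that $\Gamma$ has $g$ gates and $k+g$ links, output links included, and that $r_\Gamma$ inputs have an outgoing link. We set
\begin{equation}
\eta=2k+g-r_\Gamma .
\end{equation}
Let $r$ be the least number of inputs that determine $F$ on $S$. Counting links by heads gives $k\ge g+m$, and counting them by sources gives $k\ge r_\Gamma\ge r$. Hence
\begin{equation}
3k-\eta=(k-g)+r_\Gamma\ \ge\ m+r,\qquad \eta\ge 2g+m. \label{eq:ineq}
\end{equation}
We call $\Gamma$ \emph{lean} if the first inequality is an equality, that is, if all gates have two links and $r_\Gamma=r$. Lean circuits exist because two-input gates are universal. Let $\Gamma_*$ be one with the least number $g_*$ of gates. Its values of $k$ and $\eta$ are
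\begin{equation}
k_*=g_*+m,\qquad \gamma=3g_*+2m-r .
\end{equation}
We call the task a \emph{literal} if $m=1$ and $F$ agrees on $S$ with one input or its negation. By (\ref{eq:ineq}), all circuits for any other task have $\eta\ge2$.

\medskip
{\em Results.}--- Selection drives the connectivity to $K_c$, at a rate that separates literals from all other tasks.

\begin{theorem}\label{thm:main}
Let the network be distributed according to $\pi$.

(a) If the task is not a literal, then $\gamma\ge2$. For all $-\infty\le\lambda_1<\lambda_2\le\infty$, the lower and upper limits as $N\to\infty$ of
\[
\pi\big(\lambda_1\le N^{1/3}(\Kav-K_c)\le\lambda_2\big)
\]
lie between $c$ and $C$ times $\int_{\lambda_1}^{\lambda_2}(1+|\lambda|)^{-\gamma}d\lambda$. In particular, $\Kav\to K_c$ in probability. If $\gamma\ge3$, then $\E\,|\Kav-K_c|\asymp N^{-1/3}$.

(b) If the task is a literal, then $\E\,|\Kav-K_c|\asymp1/\ln N$.
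\end{theorem}

Consider the tasks of \cite{GTGR} with $T=8$. EO is three-bit parity, for which $g_*=2$ and $\gamma=5$. FA has a sum bit and a carry bit. It needs at least two gates and the usual adder has five, so $7\le\gamma\le16$. Both tasks therefore give the rate $N^{-1/3}$. R85 is a literal and gives no power law at all. The training set matters too. Parity agrees with any literal or constant on exactly four patterns, so for EO every training set with $T\ge5$ falls under (a).

The reason for the convergence is that critical networks are far more likely than others to solve the task. Let $P_K$ be the ensemble in which each automaton independently has a Poisson number of links with mean $K$, uniform sources, and a random table. Define the correlation length
\begin{equation}
\xi=\min\big\{N^{1/3},\ 1+|K-K_c|^{-1}\big\}.
\end{equation}

\begin{theorem}\label{thm:prob}
Uniformly for $K$ in any fixed range $[K_-,K_+]$,
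\begin{equation}
P_K(\mathrm{solve})\asymp W(K):=\max_\Gamma\ N^{-k}\xi^{\eta}, \label{eq:W}
\end{equation}
where the maximum is over all circuits for the task.
\end{theorem}

Write the weight of a circuit as $(\xi^3/N)^k\xi^{-(3k-\eta)}$. Since $1\le\xi\le N^{1/3}$, (\ref{eq:ineq}) shows that no circuit with $k\ge k_*$ outweighs $\Gamma_*$. We may thus restrict the maximum to the finite family $\mathcal C$ of circuits with $k\le k_*+m$. For EO, $W=N^{-3}\xi^5$, which rises from order $N^{-3}$ in either phase to $N^{-4/3}$ at $K_c$. For any task, $W(K_c)=N^{-(r+m)/3}$.

We prove Theorem~\ref{thm:prob} through four lemmas and then deduce Theorem~\ref{thm:main}. The first lemma removes time from the problem. A node of known value is \emph{processed} by substituting that value into the tables that read it and deleting its outgoing links. An automaton whose table is or becomes constant is \emph{frozen}, and its value is then known. We repeat this for as long as possible. The final set of frozen automata does not depend on the order, since a constant table stays constant. This is the procedure of \cite{Flyvbjerg}, known for circuits as ternary simulation. The lemma is a simple version of the exactness theorem of \cite{MSB}.

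\begin{lemma}\label{lem:freeze}
Give the inputs the values $a$. An automaton settles to $z$ for all initial states and delays if and only if it is frozen with value $z$.
\end{lemma}

{\em Proof.} Frozen automata settle to their values, by induction on the order of freezing. Conversely, start the frozen automata at their values, and give all others the states $\sigma^{-1}=1$ and $\sigma^0=0$. As long as the latter alternate, each link from them can deliver either value by a suitable choice of delay. Their remaining tables are nonconstant, so the delays can keep them alternating forever. \proofend

Now run the procedure \emph{without} giving values to the inputs. The $u$ automata that remain unfrozen, together with the inputs, form the \emph{reduced network}. Put
\begin{equation}
M=u+I,\qquad x=\frac{KM}{N+I}\asymp\frac MN,\qquad \zeta=\min\{\sqrt M,\ N/M\}.
\end{equation}
Note that $1/2\le\zeta\le N^{1/3}$. A random table with $d$ arguments is constant with probability $q_d=p^{2^d}+(1-p)^{2^d}$. If $d$ is Poisson with mean $x$, the table is nonconstant with probability
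\begin{equation}
\varphi(x)=\sum_{d\ge0}e^{-x}\frac{x^d}{d!}(1-q_d).
\end{equation}
This function is increasing, with $\varphi(0)=0$ and $\varphi'(0)=1/K_c$. Moreover, $-\varphi''$ is the Poisson average of $q_d-2q_{d+1}+q_{d+2}$. For $d=0$ this difference is $2p^2(1-p)^2$. For $d\ge1$ it is a sum of two terms $y(1-y)(1-y-y^2)$ with $0<y\le9/16$, and so is positive. Thus $-\varphi''\asymp1$ on $[0,K_+]$. It follows that $\varphi(x)\asymp x$ and
\begin{equation}
\frac{x}{K_c}-\varphi(x)\asymp x^2,\qquad
\frac{x\varphi'(x)}{\varphi(x)}\le1-cx. \label{eq:concave}
\end{equation}
The last bound uses $\varphi(x)-x\varphi'(x)=-\int_0^xy\varphi''(y)\,dy$. It says that avalanches of freezing in the reduced network are subcritical, whatever the value of $K$.

The next lemma is the binomial description of freezing \cite{SS}, also used in bootstrap percolation \cite{JLTV}. For $0\le j\le N$, let $\mu_j=N\varphi\big(K(j+I)/(N+I)\big)$. Let $Z_N$ be binomial with $N$ trials and mean $\mu_N$. Obtain $Z_{j-1}$ from $Z_j$ by keeping each item independently with probability $\mu_{j-1}/\mu_j$. Then $Z_j$ is binomial with $N$ trials and mean $\mu_j$.

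\begin{lemma}\label{lem:reduce}
Under $P_K$, $u$ has the distribution of $\max\{j:Z_j\ge j\}$. Given the set of unfrozen automata, they are independent. Each has $d\ge1$ links with probability
\[
\omega_d=e^{-x}x^d(1-q_d)/[d!\,\varphi(x)],
\]
independent sources uniform among the $M$ nodes, and a random table conditioned to be nonconstant.
\end{lemma}

{\em Proof.} Process frozen automata one at a time, smallest label first. The history records which automata have frozen at each step, and their values. Fix a history after which $j$ automata are unprocessed. It prescribes a sequence of substitutions, and its occurrence is an intersection of independent events, one for each automaton. For an automaton that is still unfrozen, the event is just that its current table is nonconstant. Without this conditioning, the substitutions leave it a Poisson number of links with mean $K(j+I)/(N+I)$, uniform sources among the unprocessed nodes, and a random table. This gives the stated law. It also shows that each unfrozen automaton survives the next step independently with probability $\mu_{j-1}/\mu_j$. The number of unfrozen automata therefore follows $Z_j$ until it first equals $j$, when the procedure stops. \proofend

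We note for later use that
\begin{equation}
\omega_1\ge e^{-x},\qquad \omega_d\le Cx^{d-1}/d!,\qquad
\omega_d\asymp x^{d-1}\ \text{ for bounded } d. \label{eq:omega}
\end{equation}

\begin{lemma}\label{lem:size}
For any fixed $\eta\ge1$ and $M_0$, we have $\E\,\zeta^\eta\le C\xi^\eta$ and $P_K(M\ge M_0,\ \zeta\ge c\xi)\ge c$, with constants that may depend on $\eta$ and $M_0$.
\end{lemma}

{\em Proof.} Let $\epsilon=K/K_c-1$, so that $\xi\asymp\min\{N^{1/3},|\epsilon|^{-1}\}$. By (\ref{eq:concave}), for $1\le j\le N$,
\begin{equation}
(1+\epsilon)j-Cj^2/N\ \le\ \mu_j\ \le\ (1+\epsilon)j+C-cj^2/N. \label{eq:mu}
\end{equation}
The ratio $i/\mu_i$ increases with $i$ by concavity. Hence $u\ge j$ implies that $\mu_jZ_i/\mu_i\ge j$ for some $i\ge j$. As $i$ decreases from $N$ to $j$, this quantity is a martingale that ends at $Z_j$. When $\mu_j\le j$, Doob's inequality for its exponential gives
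\begin{equation}
P_K(u\ge j)\le e^{\,j-\mu_j}(\mu_j/j)^j\le e^{-(j-\mu_j)^2/2j}. \label{eq:doob}
\end{equation}

If $|\epsilon|\le N^{-1/3}$, the moment bound follows from $\zeta\le N^{1/3}$. If $\epsilon<-N^{-1/3}$, then (\ref{eq:mu}) and (\ref{eq:doob}) give $P_K(u\ge j)\le e^{-\epsilon^2j/8}$ for $j\ge C/\epsilon^2$. Thus $\E\,\zeta^\eta\le\E M^{\eta/2}\le C|\epsilon|^{-\eta}$. If $\epsilon>N^{-1/3}$, take $j=\lceil c_1\epsilon N\rceil$ with $c_1$ so small that $\mu_j\ge(1+\epsilon/2)j$. Chernoff's bound gives $P_K(u<j)\le\Pr(Z_j<j)\le e^{-c\epsilon^3N}$. Since $\zeta\le C/\epsilon$ when $u\ge j$,
\[
\E\,\zeta^\eta\le C\epsilon^{-\eta}+N^{\eta/3}e^{-c\epsilon^3N}\le C\epsilon^{-\eta}.
\]

For the second claim, take $j_0=\lceil M_0+\xi^2\rceil$. Then $\mu_{j_0}\asymp j_0$, and $|\mu_{j_0}-j_0|\le C\sqrt{j_0}$ by (\ref{eq:mu}). Consequently $P_K(u\ge j_0)\ge\Pr(Z_{j_0}\ge j_0)\ge c_0$ for some constant $c_0>0$. Indeed, this follows from the Poisson limit along any sequence with $j_0$ bounded, and from the central limit theorem along any sequence with $j_0\to\infty$. Next take $j_1=\lceil AN/\xi\rceil$ with a large constant $A$. If $j_1\le N$, then (\ref{eq:mu}) gives $j_1-\mu_{j_1}\ge cj_1^2/N$. By (\ref{eq:doob}) and $\xi^3\le N$, we get $P_K(u\ge j_1)\le e^{-cA^3}\le c_0/2$, which also holds trivially if $j_1>N$. On the event $j_0\le u<j_1$ we have $M\ge M_0$ and $\zeta\ge c\xi$. \proofend

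The central step is to compute the probability of success given $u$. We use sums over diagrams, in the spirit of tree-graph bounds \cite{AN} and of kernel decompositions of random graphs \cite{JKLP}. The sum over all diagrams grows too quickly to be useful, so we stop each diagram at a bounded complexity and estimate the rest by a backward search.

\begin{lemma}\label{lem:core}
$P_K(\mathrm{solve}\mid u)\le C\max_{\Gamma\in\mathcal C}N^{-k}\zeta^\eta$. The reverse inequality holds, with $c$ in place of $C$, when $M$ exceeds a constant $M_0$.
\end{lemma}

{\em Proof.} No output bit is constant, so the outputs of a solving network lie in the reduced network. By Lemma~\ref{lem:freeze}, success is then decided by freezing in the reduced network. Attach to it $m$ \emph{probes}, which are extra terminals, each with one link from an independent uniform node. Let $Q$ be the probability that the probes read distinct automata and that these solve the task as outputs. By symmetry among the automata,
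\begin{equation}
P_K(\mathrm{solve}\mid u)=\frac{M^m\,Q}{N(N-1)\cdots(N-m+1)}\asymp\Big(\frac MN\Big)^mQ. \label{eq:probe}
\end{equation}

(i) {\em Lower bound.} Take $\Gamma\in\mathcal C$. Wherever a node has several outgoing links, distribute its signal through a binary tree of \emph{forks}, which are copying automata with one incoming and two outgoing links. This needs $b=k-r_\Gamma$ forks and produces a graph with $k+g+b=\eta$ edges. Subdivide each edge by between $1$ and $\lceil\zeta\rceil$ automata, $\ell$ in total. Then identify all automata of this graph with distinct automata of the reduced network, and its outputs with the probes. Since $g+b+\ell\le C\sqrt M$, there are at least $cM^{g+b+\ell}$ ways to do so when $M\ge M_0$.

Require each chosen automaton to have exactly the prescribed incoming links, in the prescribed order, and require the probes to read the prescribed nodes. Require also that gates and forks have the prescribed tables, and that each subdivided edge copies or negates as prescribed. The network then solves the task. The sources are correct with probability $M^{-\eta-\ell}$. By (\ref{eq:omega}), the degrees are correct with probability at least $ce^{-x(b+\ell)}x^{k-m}\ge cx^{k-m}$, because $x\zeta\le C$. A nonconstant table with one argument copies or negates with equal probability, so the tables are correct with probability at least $c$.

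Different lengths or identifications give disjoint events, since they can be read off from the ancestors of the probes. Summing over them gives $Q\ge cM^{-k}x^{k-m}\zeta^\eta$, and (\ref{eq:probe}) gives the lower bound.

(ii) {\em Extracting a diagram.} Suppose that the probes solve the task. For each $a\in S$, run the freezing procedure in the reduced network. When an automaton freezes, record its links from nodes already processed. There is at least one such link, and the values on these links determine its value. Keep only the automata that lead to a probe along probe links and links recorded for $a$. List their recorded links pattern by pattern, and within a pattern in the order in which the heads froze. End the list with the probe links.

Let $H$ be the graph formed by all listed links. It contains at least $r$ inputs, because its inputs determine $F$ on $S$. In the graph formed by any initial segment of the list, every automaton can be reached from an input. For such a graph, let $\kappa$ be the sum over its automata of the in-degree minus one. Each new entry raises $\kappa$ by $0$ or $1$. Call an automaton of in-degree at least two a \emph{merge}.

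If $\kappa<k_*$ for the whole list, the \emph{diagram} is $H$, and we call it complete. Otherwise, stop the list as soon as $\kappa=k_*$, and retain only the merges and their ancestors, with their incoming links listed so far. This is a truncated diagram. It has $\kappa=k_*$ and contains no probes. Put $m'=m$ for a complete diagram and $m'=0$ for a truncated one.

The \emph{junctions} of a diagram are its $r'$ inputs, its $m'$ probes, its $g$ merges, and its $b$ automata with in-degree one and out-degree at least two. All other automata have in-degree and out-degree one, and lie on $h$ directed \emph{chains} between junctions. A link that joins two junctions counts as an empty chain. Let $s$ be the number of merges with no outgoing link in the diagram, so that $s=0$ in the complete case. Counting the chains at their two ends gives $h=\kappa+g+b+m'$ and $h\ge r'+(g-s)+2b$. Therefore
\begin{equation}
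h\le2(\kappa+m')+g+s-r'. \label{eq:h}
\end{equation}
As $s\le g\le\kappa\le k_*$, only boundedly many \emph{shapes}, meaning multigraphs of junctions and chains, can occur.

Every chain is \emph{forcing}, in the following sense. Some value on its first link freezes its first interior automaton regardless of the other links, the resulting value likewise freezes the second, and so on. To see this, take the pattern for which the link into the last interior automaton was first listed. The list can be cut only at a link into a merge. Hence all links recorded for this automaton in that pattern are in the diagram, so it was frozen by its one diagram link. Its predecessor froze earlier in the same pattern, and the argument repeats back along the chain.

(iii) {\em Counting diagrams.} Fix a shape. An \emph{embedding} specifies the numbers $\ell_1,\dots,\ell_h\ge0$ of interior automata on the chains, distinct labels for all automata, and the argument of its head that each diagram link occupies. It is \emph{present} if these links exist with the specified sources and all chains are forcing. Let $Y$ be the number of further links into its automata. We claim that for a suitable constant $\theta>1$,
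\begin{equation}
\sum_{\text{embeddings}}\E\big[\theta^Y\mathbf 1_{\text{present}}\big]\le CN^{-\kappa}M^{-m'}\zeta^h. \label{eq:count}
\end{equation}

For either value $z$, the expected number of links that freeze a given automaton when set to $z$ is
\[
\frac1{\varphi(x)}\sum_{d\ge1}e^{-x}\frac{x^d}{d!}\,d\,(q_{d-1}-q_d)=\frac{x\varphi'(x)}{\varphi(x)}\le1-cx.
\]
For $1<\theta\le2$, inserting the weight $\theta^{d-1}$ adds at most $\sum_dd\,\omega_d(\theta^{d-1}-1)\le C(\theta-1)x$. We fix $\theta$ so close to $1$ that the weighted number is still at most $e^{-cx}$. By independence, chain $i$ then contributes a factor of at most $2e^{-cx\ell_i}$. A junction automaton with in-degree $d_0$ in the diagram contributes at most
\[
\sum_{d\ge d_0}\omega_d\,\frac{d!}{(d-d_0)!}\,\theta^{d-d_0}\le Cx^{d_0-1},
\]
and these factors multiply to at most $Cx^\kappa$.

Let $\ell=\sum_i\ell_i$. The sources are correct with probability $M^{-h-\ell}$, and there are at most $M^{g+b+\ell}\prod_ie^{-\ell_i(\ell_i-1)/2M}$ labelings. Finally,
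\[
\sum_{j\ge0}e^{-cxj-j(j-1)/2M}\le C\min\{1/x,\sqrt M\}\le C\zeta.
\]
The left side of (\ref{eq:count}) is thus at most $CM^{g+b-h}x^\kappa\zeta^h$. This proves the claim, since $g+b-h=-\kappa-m'$.

(iv) {\em Complete diagrams.} Give each automaton of $H$ a new table whose arguments are its links in $H$. If an assignment to these links makes the true table constant, use that constant. Fill the other entries so that the new table is nonconstant. This is possible because, if no entry is free, the new table reproduces the true one, which is nonconstant.

With the new tables, every kept automaton still freezes to the same value for its pattern, so $H$ solves the task. Its automata of in-degree one now copy or negate. Contracting them gives a circuit in $\mathcal C$ with $g$ gates, $k=\kappa+m$, and $r_\Gamma=r'$. For this circuit, (\ref{eq:h}) reads $h\le\eta$. By (\ref{eq:probe}) and (\ref{eq:count}), each shape that can occur as a complete diagram contributes at most $CN^{-k}\zeta^\eta$ for some circuit in $\mathcal C$.

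(v) {\em Truncated diagrams.} Take as \emph{targets} the $s$ merges without outgoing diagram links, together with $\max\{r-r',0\}$ inputs that lie in $H$ but not in the diagram. There are boundedly many choices for these inputs. Each target is the source of a link outside the diagram whose head is a probe or an ancestor of a probe. Fix an embedding and its $t$ targets. Condition on the degrees and tables of its automata and on the sources of its links. We show that the targets have the stated property with conditional probability at most
\begin{equation}
C\theta^Y\zeta^{-t}. \label{eq:hit}
\end{equation}
This is trivial if $t=0$ or $\zeta$ is bounded. We may thus assume that $t\ge1$ and that $x\le C/\zeta$ is small.

Put the $Y$ further links and the $m$ probe links in a queue. Repeatedly remove a link and draw its source. If the source is an automaton outside the diagram that has not been seen before, add its incoming links to the queue. This search reveals every link outside the diagram that enters a probe or an ancestor of a probe. It can be generated from two independent sequences: independent uniform draws from the $M$ nodes, and independent degrees $d_1,d_2,\dots$ with law $\omega$ for the new automata.

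The targets must be hit by $t$ distinct draws. Suppose the last of these is draw $i$. There are at most $Ci^{t-1}$ choices of the $t$ draws, and each choice hits the targets with probability $M^{-t}$. Let $R$ count the repetitions among the other $j=i-t$ of the first $i$ draws. At most $i-R$ new automata have been found by then, and the queue length is nonnegative. Hence
\[
R\le Y+m+X_i,\qquad X_i=\sum_{l\le i}(d_l-1).
\]
The variables $R$ and $X_i$ are independent of each other and of the $t$ chosen draws. By (\ref{eq:omega}), $\E\,\theta^{X_i}\le e^{Cxi}$. The first $\lceil j/2\rceil$ of the $j$ draws contain either at least $j/4$ repetitions or at least $j/4$ distinct nodes. In the second case, each later draw falls on these nodes independently with probability at least $j/4M$. Therefore $\E\,\theta^{-R}\le C(e^{-ci}+e^{-ci^2/M})$. By Markov's inequality, the probability we seek is at most
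\[
C\theta^YM^{-t}\sum_{i\ge1}i^{t-1}\min\big\{1,\ e^{Cxi}(e^{-ci}+e^{-ci^2/M})\big\}
\le C\theta^Y\Big(\frac{xM+\sqrt M}{M}\Big)^t .
\]
Here we bounded the minimum by $1$ up to a large constant times $xM$. Beyond that point, the factor $e^{Cxi}$ is absorbed by halving $c$. Since $x+M^{-1/2}\le C/\zeta$, this proves (\ref{eq:hit}).

By (\ref{eq:h}), $h-t\le3k_*-r$. We combine (\ref{eq:probe}), (\ref{eq:count}), and (\ref{eq:hit}), and use $M/N\le1/\zeta$. Each truncated shape then contributes at most
\[
CN^{-k_*}\zeta^{h-t-m}\le CN^{-k_*}\zeta^{3k_*-r-m}=CN^{-k_*}\zeta^\gamma .
\]
This is the term that belongs to $\Gamma_*$. Summing over the shapes completes the proof. \proofend

{\em Proof of Theorem~\ref{thm:prob}.} Average Lemma~\ref{lem:core} over $u$. The family $\mathcal C$ is finite, so the two claims of Lemma~\ref{lem:size} give the upper and lower bounds, respectively. \proofend

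{\em Proof of Theorem~\ref{thm:main}.} Given $L$, the ensembles $P_K$ and $\pi_0$ coincide. Let $s_L$ be their common probability of solving the task. Under $P_K$, $L$ is Poisson with mean $KN$, and for every $L$,
\[
N\int_0^\infty e^{-KN}\frac{(KN)^L}{L!}\,dK=1 .
\]
Put $\delta=N^{-2/5}$. In the range of interest, the region $|K-L/N|>\delta$ has mass at most $e^{-cN^{1/5}}$, both in this integral and in the Poisson distribution. For an interval $J\subseteq[K_-,K_+]$, let $J^+$ and $J^-$ be $J$ enlarged and shrunk by $\delta$ at each end. Then
\[
\int_{J^-}P_K(\mathrm{solve})\,dK-e^{-cN^{1/5}}\le\frac1N\sum_{L/N\in J}s_L\le\int_{J^+}P_K(\mathrm{solve})\,dK+e^{-cN^{1/5}} .
\]
Apply Theorem~\ref{thm:prob} on a slightly larger range. We have $W\ge N^{-k_*}$, and $W$ changes by a bounded factor when $K$ moves by $N^{-1/3}$. So for every $J$ of length at least $N^{-3/8}$,
\begin{equation}
\pi_0(\mathrm{solve},\ \Kav\in J)\asymp\int_JW\,dK. \label{eq:mass}
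\end{equation}
In (\ref{eq:pi}), a network that does not solve the task is penalized by a factor of at most $e^{-\beta/T}$, which is smaller than any power of $N$. Hence
\begin{equation}
\pi(\Kav\in J)\asymp\int_JW\,dK\ \Big/\int_{K_-}^{K_+}W\,dK. \label{eq:law}
\end{equation}

Put $\lambda=N^{1/3}(K-K_c)$, so that $\xi\asymp N^{1/3}/(1+|\lambda|)$. The weight of a circuit in $\mathcal C$ is then of order $N^{-(3k-\eta)/3}(1+|\lambda|)^{-\eta}$. Suppose the task is not a literal. Lean circuits have $3k-\eta=r+m$ and $\eta\ge\gamma\ge2$. All others have $3k-\eta\ge r+m+1$ and $\eta\ge2$. Therefore
\begin{equation}
\frac{c}{(1+|\lambda|)^{\gamma}}\le N^{(r+m)/3}\,W\le\frac{C}{(1+|\lambda|)^{\gamma}}+\frac{CN^{-1/3}}{(1+|\lambda|)^{2}}. \label{eq:profile}
\end{equation}
Inserting this in (\ref{eq:law}) gives the bounds in (a). For the mean, apply (\ref{eq:law}) to intervals of length of order $N^{-1/3}$. The first term on the right of (\ref{eq:profile}) has a finite first moment if $\gamma\ge3$, and the second adds only $O(N^{-1/3}\ln N)$ to $\E|\lambda|$.

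For a literal, every circuit has $k\ge1=k_*$, so $W=\xi/N$. Now $\int\xi\,dK\asymp\ln N$ and $\int|K-K_c|\,\xi\,dK\asymp1$, which gives (b). \proofend

These estimates also determine how often the evolved network generalizes. Suppose that $F$ is not a literal, and let $\hat F$ extend it to all $2^I$ patterns and depend on $\hat r$ inputs. By (\ref{eq:mass}) and (\ref{eq:profile}), $\pi_0(\text{solve }F)\asymp N^{-(r+m+1)/3}$. The same holds for $\hat F$ with $\hat r$ in place of $r$. Taking the ratio,
\begin{equation}
\pi(\text{solve }\hat F)\asymp N^{-(\hat r-r)/3}. \label{eq:gen}
\end{equation}
Perfect generalization thus keeps a positive probability exactly when the training data cannot be explained with fewer inputs than the full task uses.

Last, we check that the evolved networks are critical in the dynamical sense. Flip a random automaton in a uniformly random state, and let $\bar d$ be the expected number of automata that differ after one synchronous step. Under $P_K$, $N\bar d$ is a sum of $N$ independent terms, one for each updated automaton. Each term lies between $0$ and the in-degree, and has mean $2p(1-p)N(1-e^{-K/(N+I)})=K/K_c+O(1/N)$. By Bernstein's inequality, $|\bar d-K/K_c|>N^{-2/5}$ has probability at most $e^{-cN^{1/5}}$. Conditioning on $L=KN$ costs a factor $O(\sqrt N)$, and $\pi\le\pi_0/\pi_0(\mathrm{solve})\le N^C\pi_0$. Thus
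\begin{equation}
\pi\big(|\bar d-\Kav/K_c|>N^{-2/5}\big)\le e^{-cN^{1/5}} .
\end{equation}
The damage $\bar d$ therefore tends to $1$ at the rates given in Theorem~\ref{thm:main}.

\medskip
{\em Discussion.}--- We proved that selection for reliable answers makes Boolean networks critical, although neither the fitness nor the mutations refer to criticality. A solving network contains a circuit whose wires are chains of automata. Long chains are suppressed by frozen automata in the ordered phase, and by interference from unfrozen ones in the chaotic phase. Each of the $\eta$ wires has about $\xi$ available lengths, so the circuit gains a factor $\xi^\eta$. The integral of this factor over $K$ diverges as a power of $N$ when there are at least two wires, and only logarithmically when there is one. This gives an exact form to the threshold in task complexity reported in \cite{GTGR}. The rate $N^{-1/3}$ is the same for all other tasks, and circuit size appears in the tail exponent $\gamma$. The attracting value moves with $p$, so it is the critical point that is selected and not the number $2$.

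The results have definite limits. We have not proved convergence for the genetic algorithm of \cite{GTGR} itself, which uses frequent mutations, a cap on the in-degree, resampled training sets, and a time-averaged readout from one initial state. Its fitted exponents describe the signed mean of $\Kav-K_c$ at small sizes, and are not directly comparable with ours. Our theorems concern the stationary state and do not bound the time needed to reach it. Unbiased mutation is also essential. If insertions were $A$ times as likely as deletions, for a fixed $A\ne1$, then $\pi_0$ would acquire a factor $A^L$. This would overwhelm the powers of $N$ in (\ref{eq:W}) and push $\Kav$ to an end of its range.

Theorem~\ref{thm:prob} does not depend on any evolutionary process. It gives, up to a constant factor, the yield of randomly wired devices that compute a prescribed function regardless of timing. For three-bit parity, tuning the connectivity to within $N^{-1/3}$ of $K_c$ raises that yield by a factor of order $N^{5/3}$.

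\end{document}
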